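\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\p}{\mathcal{P}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\trcl}{trcl}
\DeclareMathOperator{\ot}{ot}

\title[The generic mantle without choice]
{Extendible cardinals and the generic mantle without choice}
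\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove in $\ZF$ that if $\ka$ is extendible, then the intersection of
all grounds of all forcing extensions of $V$ is already reached by posets
of rank below $\ka$. Given a second extendible cardinal, this class is the
intersection of $V$ with one such ground, and it is the smallest symmetric
ground of $V$ exactly when a relativized Kinna--Wagner principle holds.
Usuba's theorem on extendible cardinals and the mantle is the special case
of our main theorem in which the Axiom of Choice holds.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{model} we mean a transitive model of $\ZF$ containing all
ordinals. A model $W$ is a \emph{ground} of $V$ if $V=W[G]$ for a filter
$G$ which is generic over $W$ for a poset in $W$. Grounds and their
intersection, the \emph{mantle}, are the subject of the set-theoretic
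geology of Fuchs, Hamkins and Reitz \cite{FHR}. In $\ZFC$ one requires
grounds to satisfy the Axiom of Choice ($\AC$). A \emph{$\ka$-ground} is
then a ground given by a poset of size $<\ka$, and the \emph{$\ka$-mantle}
is the intersection of the $\ka$-grounds.

A cardinal $\ka$ is \emph{extendible} if each $V_\alpha$ with $\alpha>\ka$
has an elementary embedding $j$ into some $V_\beta$ with critical point
$\ka$ and $j(\ka)>\alpha$.

\begin{fact}[Usuba \cite{Uext}, $\ZFC$]\label{usuba}
If $\ka$ is extendible, then the $\ka$-mantle equals the mantle, and it is
the smallest ground of $V$.
\end{fact}

Goldberg \cite{Go} showed that the large cardinal hypothesis here is
optimal. This paper concerns the other hypothesis, $\AC$. The proof of
Fact \ref{usuba} uses it for the downward directedness of grounds
\cite{Uddg}, for splitting stationary sets, and for coding sets by
ordinals. In $\ZF$, grounds need not be directed \cite{ULS} or even
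definable (Chen \cite{Chen}). Moreover, a proper class of extendible
cardinals does not give a smallest ground (Example \ref{cohen}). So we
use the following wider notions; compare \cite{FHR,Usym}.

\begin{define}
A \emph{generic ground} is a ground $W$ of a set-forcing extension of $V$,
say $V[G]=W[H]$. It is a \emph{generic $\ka$-ground} if both posets can be
taken of rank $<\ka$, and a \emph{symmetric ground} if $W\subseteq V$. The
\emph{generic mantle} is the intersection of all generic grounds, and the
\emph{generic $\ka$-mantle} is the intersection of all generic
$\ka$-grounds.
\end{define}

The symmetric grounds are exactly the models of which $V$ is a symmetric
extension \cite{Gr,Usym}. Usuba \cite{Usym} proved that if $\AC$ can be
forced over $V$, then they are downward directed and their intersection is
the generic mantle. That argument is a reduction to $\ZFC$. We do not
assume that $\AC$ can be forced.

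Let $M(X)$ be the least model which includes $M$ and has $X$ as an element.
Let $\p^\alpha(Y)$ be the $\alpha$-th iterated power set of $Y$, with
unions at limits. L\"owenheim--Skolem (LS) cardinals are recalled in
Definition \ref{hull}.

\begin{thm}[$\ZF$]\label{main}
Let $\ka$ be extendible, and let $M$ be the generic $\ka$-mantle.
\begin{enumerate}
\item $M$ is the generic mantle. It is a definable model of $\ZF$, and it
is a symmetric ground of $M(V_\xi)$ for every $\xi$.
\end{enumerate}
If there are at least three LS cardinals above $\ka$, then also:
\begin{enumerate}
\setcounter{enumi}{1}
\item $M=V\cap W$ for a single generic ground $W$.
\item For every $\alpha$ there is $\xi$ such that
$\p^\alpha(Y)\in M(V_\xi)$ for all $Y\in M$. In particular, one symmetric
extension of $M$ contains all sets of ordinals.
\item $M$ is a symmetric ground of $V$, and hence the smallest one, if and
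only if there is $\alpha$ such that every set injects into $\p^\alpha(Y)$
for some $Y\in M$.
\end{enumerate}
\end{thm}

The hypothesis on LS cardinals holds if there is an extendible cardinal
above $\ka$. It also holds under $\AC$, where the LS cardinals are the
$\beth$-fixed points \cite{ULS}. If $Y$ is required to be an ordinal, the
condition in (4) is the \emph{Kinna--Wagner principle}, whose case
$\alpha=0$ is $\AC$. Thus two extendible cardinals and the Kinna--Wagner
principle give a smallest symmetric ground. Under $\AC$, Theorem
\ref{main} gives all of Fact \ref{usuba} from one extendible cardinal
(Remark \ref{zfc}).

In place of the directedness of grounds, we prove a directedness lemma for
certain definably closed classes which need not be transitive. In place of
stationary sets, we use two embeddings. The first one moves a given set of
$M$ into all of these classes, and on one of them the image of the second
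embedding can be computed from a given generic ground.

\section{Some preparations}

We work in $\ZF$, and write $\ZF^*$ for a sufficiently large finite
fragment of it. For a model $N$, let $N_\alpha$ be the set of its elements
of rank $<\alpha$. The pointwise image of $X$ under $f$ is $f[X]$.
Statements about arbitrary generic grounds are read, as usual, with a
predicate for the ground, or over a countable model. Lemma \ref{char} will
give a first-order definition of the generic $\ka$-mantle.

Let $\Col(X)$ be the poset of finite partial functions from $\om$ to $X$.
It is weakly homogeneous, and we identify a generic filter with a
surjection from $\om$ onto $X$. Call an ordinal $\gamma>\om$ \emph{good} if
it is closed under ordinal multiplication. Every uncountable cardinal is
good and is a limit of good ordinals. For good $\gamma$, a
\emph{$\gamma$-collapse} of a model $N$ is a generic extension of $N$ by
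$\Col(N_\gamma)$.

\begin{fact}[{Grigorieff \cite[4.9 Theorem 1, Theorem B]{Gr}}]\label{grig}
Let $N[G]$ be a generic extension of a model $N$ by a poset $\bbP$.
\begin{enumerate}
\item If $\gamma$ is good and $\bbP\in N_\gamma$, then every
$\gamma$-collapse of $N[G]$ is a $\gamma$-collapse of $N$.
\item A model $N'$ with $N\subseteq N'\subseteq N[G]$ is a ground of
$N[G]$ if and only if $N'=N(X)$ for some set $X$.
\end{enumerate}
\end{fact}

So if $V[G]=W[H]$, then $V$ and $W$ have a common $\gamma$-collapse for
every good $\gamma$ above the ranks of the two posets.

The next definition is a reformulation of the one in \cite{ULS}.

\begin{define}\label{hull}
Let $\theta$ be a limit ordinal and $\nu<\theta$. A \emph{$\nu$-hull} of
$V_\theta$ is a set $H\prec V_\theta$ such that $V_\nu\subseteq H$ and every
function $f:V_\nu\to H$ in $V_\theta$ belongs to $H$. A limit ordinal
$\delta>\om$ is an \emph{LS cardinal} if for all $\nu<\delta$, all limit
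$\theta>\delta$ and all $x\in V_\theta$, some $\nu$-hull of $V_\theta$
contains $x$ and has its transitive collapse in $V_\delta$.
\end{define}

A $\nu$-hull contains $\nu$ and is a $\xi$-hull for all $\xi<\nu$. If
$\delta$ is LS and $\xi<\delta$, there is no surjection from $V_\xi$ onto
$\delta$, since a $\xi$-hull containing it would include $\delta$. In
particular, $\delta$ is indeed a cardinal.

\begin{lemma}\label{ext}
Let $\theta$ be a limit ordinal, and let
$j:V_{\theta+\om}\to V_{j(\theta)+\om}$ be elementary with critical point
$\ka<\theta$. Then $j[V_\theta]$ is a $\nu$-hull of $V_{j(\theta)}$ for all
$\nu<\ka$. Every extendible cardinal is a limit of LS cardinals.
\end{lemma}

\begin{proof}
By induction on rank, $j$ is the identity on $V_\ka$. Let
$f:V_\nu\to j[V_\theta]$ be in $V_{j(\theta)}$, and put
$f_0=j^{-1}\circ f\in V_{\theta+\om}$. Then $j(f_0)=f$, so
$f_0\in V_\theta$ and $f\in j[V_\theta]$.

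Suppose $\ka$ is extendible. Given $\theta$ and $x\in V_\theta$, take $j$
as above with $j(\ka)>\theta$. The hull $j[V_\theta]$ contains $j(x)$ and
its collapse is in $V_{j(\ka)}$. By elementarity, $\ka$ is LS. Now take
$\theta$ so large that $V_\theta$ is correct about which $\delta<\ka$ are
LS. Since $\ka$ is LS in $V_{j(\theta)}$, elementarity shows that such
$\delta$ are unbounded in $\ka$.
\end{proof}

\begin{lemma}[cf.\ \cite{ULS}]\label{lift}
Let $\nu$ be good, and let $G$ be generic for $\bbP\in V_\nu$. If
$V_\theta\models\ZF^*$ and $H$ is a $\nu$-hull of $V_\theta$, then $H[G]$ is
a $\nu$-hull of $V[G]_\theta$ in $V[G]$, and $H[G]\cap V=H$. Consequently,
forcing with a poset preserves all LS cardinals above its rank.
\end{lemma}

\begin{proof}
We have $V[G]_\nu=V_\nu[G]$ and $V[G]_\theta=V_\theta[G]$. As
$\bbP\cup\{\bbP\}\subseteq H$, the Tarski--Vaught test gives
$H[G]\prec V[G]_\theta$. If $\sigma\in H$ and $p\Vdash\sigma=\check y$, then
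$y$ is definable from $\bbP$, $p$ and $\sigma$. Hence $H[G]\cap V=H$.

Let $f:V[G]_\nu\to H[G]$ have a name $\dot f\in V_\theta$. For $p\in\bbP$
and a name $\tau\in V_\nu$, suppose that $p\Vdash\dot f(\tau)=\sigma$ for
some $\sigma\in H$. Let $F(p,\tau)$ be the set of all names $\sigma'$ of
least rank with $p\Vdash\dot f(\tau)=\sigma'$. This set is definable from
$\bbP$, $p$ and $\sigma$, so it is in $H$. Give $F$ the value $\emptyset$
on the rest of $V_\nu$. By Replacement in $V_\theta$ the values of $F$ have
bounded rank, so $F\in H$. Since $f$ is definable from $F$ and $G$, we get
$f\in H[G]$.

The transitive collapse of $H[G]$ is $\bar H[G]$, where $\bar H$ is that of
$H$. Also, if $\theta'\in H$ is a limit ordinal above $\nu$, then
$H[G]\cap V[G]_{\theta'}$ is a $\nu$-hull of $V[G]_{\theta'}$. The last
assertion follows.
\end{proof}

We come to the main tool.

\begin{define}
Let $\beta$ be a limit ordinal and $\om\le\gamma<\beta$. A set
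$O\subseteq V_\beta$ is \emph{closed} in $V_\beta$ if $\beta\subseteq O$
and, for each $\alpha<\beta$, every element definable in $V_\alpha$ from
members of $O\cap V_\alpha$ is in $O$. It is \emph{$\gamma$-thick} in
$V_\beta$ if it is closed and every $x\in V_\beta$ is in the range of a
function $f\in O$ with domain $V_\gamma$. We use the same words for
classes, with $V$ in place of $V_\beta$.

Let $S^\beta_\gamma$ be the intersection of all $\gamma$-thick subsets of
$V_\beta$, and let $S_\gamma=\bigcup_\beta S_\gamma^\beta$. The members of
$S_\gamma$ are called \emph{$\gamma$-stable}. A set $x$ is
\emph{hereditarily $\gamma$-stable} if $\trcl(\{x\})\subseteq S_\gamma$.
\end{define}

If $O$ is $\gamma$-thick in $V_\beta$ or in $V$, and $\beta'>\gamma$ is a
smaller limit ordinal, then $O\cap V_{\beta'}$ is $\gamma$-thick in
$V_{\beta'}$: given $x\in V_\alpha$ with $\alpha<\beta'$, replace the values
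of $f$ outside $V_\alpha$ by $\emptyset$. So the closed sets
$S_\gamma^\beta$ increase with $\beta$, and $S_\gamma$ is a closed class
included in every $\gamma$-thick class. Note that $S_\gamma^\beta$ is
computed correctly in $V_\theta$ for every limit $\theta>\beta$.

The proof of the next lemma adapts Hamkins' uniqueness argument for grounds
(see Laver \cite{La}), in the choiceless form given by Usuba \cite{ULS}.

\begin{lemma}\label{thick}
Let $\om\le\gamma<\delta<\nu<\mu$, where $\delta,\nu,\mu$ are LS cardinals.
\begin{enumerate}
\item If $H$ is a $(\nu+1)$-hull of $V_\theta$, $\nu<\alpha\in H$ and
$\alpha+\om<\theta$, then $H\cap V_\alpha\in S_\gamma^{\alpha+\om}$.
\item $S_\gamma^\beta$ is $\mu$-thick in $V_\beta$ for every limit
$\beta>\mu$. Hence $S_\gamma$ is a $\mu$-thick class.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set \emph{small} if it is empty or is the image of some $V_\xi$ with
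$\xi<\delta$. Let $O$ be $\gamma$-thick in $V_\beta$, where $\beta>\nu$,
and let $\alpha<\beta$. We make three observations.

(a) \emph{Every small $A\subseteq V_\alpha$ is included in a small
$T\subseteq V_\alpha$ with $T\in O$.}
Let $u:V_\xi\to A$ be onto, with $\xi<\delta$, and take $f\in O$ with
domain $V_\gamma$ and $u\in\ran f$. Let $T$ be the union of the ranges of
those $f(a)$ which are functions from $V_\xi$ to $V_\alpha$. Then $T\in O$,
and $T$ is the image of a subset of $V_\gamma\times V_\xi$.

(b) \emph{If $\theta>\beta$ and $H$ is a $\delta$-hull of $V_\theta$ with
$O,\alpha\in H$, then $X=H\cap V_\alpha$ is in $O$.}
Take $f\in O$ with domain $V_\gamma$ and $X\in\ran f$. Take a
$\gamma$-hull $J$ of $V_\theta$ which contains $f$ and has its collapse in
$V_\delta$. Since $\ran f\subseteq J$, distinct subsets of $V_\alpha$ in
$\ran f$ differ on the small set $J\cap V_\alpha$. By (a), cover this set by
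a small $T\in O$. Now $X\cap T$ is a small subset of $H\cap V_\alpha$, so it
belongs to $H$. By (a) and elementarity, there is a small $T'\in O\cap H$
with $X\cap T\subseteq T'\subseteq V_\alpha$. As $V_\delta\subseteq H$, we
have $T'\subseteq X$, and so $X\cap T=T'\cap T$. Thus $X$ is the unique
$Z\in\ran f$ with $Z\subseteq V_\alpha$ and $Z\cap T=T'\cap T$. Therefore
$X\in O$.

(c) \emph{If $O'$ is also $\gamma$-thick in $V_\beta$ and
$O\cap V_\nu=O'\cap V_\nu$, then $O=O'$.}
Let $x\in V_\alpha$, where $\alpha<\beta$ is arbitrary. Take a
$\delta$-hull $H$ of $V_{\beta+\om}$ which contains $x,\alpha,O,O'$ and has
its collapse in $V_\nu$. By (b), the extensional set $H\cap V_\alpha$ is in
$O\cap O'$, and hence so is its collapsing map $\pi$. Since
$\pi(x)\in V_\nu$,
\[
x\in O\iff\pi(x)\in O\iff\pi(x)\in O'\iff x\in O'.
\]

For (1), let $O$ be $\gamma$-thick in $V_{\alpha+\om}$. By (c), it is
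definable in $V_\theta$ from $\gamma,\nu,\alpha$ and $O\cap V_\nu$, all of
which are in $H$. So $O\in H$, and (b) applies.

For (2), let $x\in V_\alpha$ with $\mu<\alpha<\beta$. Take a
$(\nu+1)$-hull $H$ of $V_{\beta+\om}$ which contains $x,\alpha$ and has its
collapse in $V_\mu$. By (1), $H\cap V_\alpha\in S_\gamma^\beta$. The inverse
of its collapsing map, extended to $V_\mu$ by the value $\emptyset$, is in
$S_\gamma^\beta$ and has $x$ in its range.
\end{proof}

Next we relate stable sets to generic grounds. A \emph{term} is a triple
$t=\seq{\varphi,\alpha,a}$, where $\varphi$ is a formula and $a$ has rank
$<\alpha$. For a model $U$ containing $t$, let $t^U$ be the unique $y$ with
$U_\alpha\models\varphi(y,a)$, or $\emptyset$ if there is no unique such
$y$. For a ground $W$ of $U$, put
\[
O(W,U)=\{t^U\mid t\in W\text{ is a term}\}.
\]
By reflection, this is the class of sets definable in $U$ from members of
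$W$. No predicate for $W$ is used in these definitions.

\begin{lemma}\label{down}
Let $U$ be a $\gamma$-collapse of $W$. Then $O(W,U)$ contains all
$(\gamma+1)$-stable sets of $U$, and every subset of $W$ in $O(W,U)$ belongs
to $W$. Hence all hereditarily $(\gamma+1)$-stable sets of $U$ are in $W$.
\end{lemma}

\begin{proof}
Let $U=W[h]$, and note that $h\in U_{\gamma+1}$. For a name $\tau\in W$,
the function on $U_{\gamma+1}$ which sends each $r:\om\to W_\gamma$ to the
evaluation $\tau^r$, and everything else to $\emptyset$, is in $O(W,U)$. So
the closed class $O(W,U)$ is $(\gamma+1)$-thick in $U$. The second assertion
follows from homogeneity, and the third follows by $\in$-induction.
\end{proof}

The converse direction is a variant of Vop\v{e}nka's theorem
\cite[Theorem 15.46]{Jech}. The Vop\v{e}nka algebra of $O$ is not known to
have a copy lying hereditarily in $O$, so we add a copy by forcing.

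\begin{lemma}\label{up}
Let $O$ be a $\mu$-thick class which is definable from ordinals. Then there
is a generic ground $W$ with $W\cap V\subseteq O$. It is a generic
$\lambda$-ground for every good $\lambda>\mu$.
\end{lemma}

\begin{proof}
Let $N=V[g]$ with $g$ generic for $\Col(V_\mu)$. Let $D$ be the class of
sets definable in $(N,\in,V)$ from members of $O$. By reflection, $D$ is
definable in this structure from ordinals. By homogeneity, $D\cap V=O$. Let
$R$ be the set of all functions $r:\om\to V_\mu$ in $N$.

Every $x\in N$ is $F(g)$ for some function $F\in D$ with domain $R$. Indeed,
a name for $x$ has the form $f(g(n))$ with $f\in O$ and $n<\om$. Let $F(r)$
be $f(r(n))^r$ if $f(r(n))$ is a name, and $\emptyset$ otherwise.

Let $\bbB\in D$ be the set of nonempty subsets of $R$ which lie in $D$. Let
$e$ be generic over $N$ for $\Col(\bbB)$. Let $D'\supseteq D$ be the class
of sets definable in $(N[e],\in,V,N)$ from $e$ and members of $O$. The sets
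which are hereditarily in $D'$ form a model $W$, by the usual proof for
$\mathrm{HOD}$. Every condition of $\Col(\bbB)$ is in $D$. Each
$y\in D'\cap N$ is determined by its defining parameters in $O$ and one
condition, so $D'\cap N=D$. Thus $W\cap V\subseteq O$.

Let $\bbP\in W$ be the preorder on $\om$ in which $m$ is below $n$ when
$e(m)\subseteq e(n)$. Then $G=\{n\mid g\in e(n)\}$ is a filter on $\bbP$. It
remains to show that $G$ is generic over $W$ and that $W[G]=N[e]$.

Let $E\in W$ be dense in $\bbP$, and let $\dot E$ stand for its definition
from $e$ and members of $O$. Let $s\in\Col(\bbB)$ be any condition forcing
that $\dot E$ is dense. The set
\[
\mathcal E=\{s'(n)\mid s'\le s,\ n\in\operatorname{dom}s',\
s'\Vdash n\in\dot E\}
\]
is in $D$ and is dense in $(\bbB,\subseteq)$. Hence $\bigcup\mathcal E=R$,
for otherwise its complement would be in $\bbB$. So $g$ lies in a member of
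$\mathcal E$, and some $s'\le s$ forces that $G$ meets $\dot E$. By the
genericity of $e$, we get $G\cap E\ne\emptyset$.

For $F:R\to N_{\alpha+1}$ in $D$, define a $\bbP$-name $\tau(F,\alpha)$ by
recursion on $\alpha$. It consists of all pairs
$\seq{\tau(F',\alpha'),n}$ such that $\alpha'<\alpha$, the function
$F':R\to N_{\alpha'+1}$ is in $D$, and $F'(r)\in F(r)$ for all $r\in e(n)$.
These names are hereditarily in $D'$, so they are in $W$. We check by
induction that $\tau(F,\alpha)^G=F(g)$. The inclusion $\subseteq$ is clear.
If $y\in F(g)$ has rank $\alpha'$, write $y=F'(g)$ with $F'\in D$. Replacing
values by $\emptyset$, we may assume $F':R\to N_{\alpha'+1}$. Then
$\{r\mid F'(r)\in F(r)\}$ is $e(n)$ for some $n\in G$, and
$y\in\tau(F,\alpha)^G$.

Thus $N\subseteq W[G]$. For large $\alpha$, the sequence of the names
$\tau(F_n,\alpha)$, where $F_n$ is constant with value $e(n)$, is in $W$. So
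$e\in W[G]$ as well.
\end{proof}

In the next two lemmas, $\ka$ is a limit of LS cardinals and $M$ is the
generic $\ka$-mantle. By homogeneity, a statement about elements of $V$
holds in one $\gamma$-collapse of $V$ if and only if it holds in all of
them.

\begin{lemma}\label{char}
For $x\in V$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $x\in M$.
\item For all good $\gamma<\ka$ and all infinite $\rho<\ka$, the set $x$ is
hereditarily $\rho$-stable in the $\gamma$-collapses of $V$.
\item For unboundedly many good $\gamma<\ka$, the set $x$ is hereditarily
$(\gamma+1)$-stable in the $\gamma$-collapses of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a), and let $U$ be a $\gamma$-collapse of $V$. By Lemmas \ref{lift}
and \ref{thick}, the class $S_\rho$ of $U$ is $\mu$-thick for some
$\mu<\ka$. Lemma \ref{up}, applied in $U$, gives a generic $\ka$-ground $W$
of $V$ with $W\cap U\subseteq S_\rho$. As $\trcl(\{x\})\subseteq W\cap U$,
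(b) follows. Clearly (b) implies (c). If (c) holds and $W$ is a generic
$\ka$-ground, apply Lemma \ref{down} to a common $\gamma$-collapse of $V$
and $W$, for a large $\gamma$ as in (c). This gives $x\in W$.
\end{proof}

\begin{lemma}\label{model}
$M$ is a model of $\ZF$, and it is a symmetric ground of $M(V_\xi)$ for
every $\xi$.
\end{lemma}

\begin{proof}
As an intersection of models, $M$ is transitive, contains the ordinals and
is closed under the G\"odel operations. So for the first assertion it is
enough to show that each $M_\alpha$ belongs to each generic $\ka$-ground $W$
\cite[Theorem 13.9]{Jech}. Let $U$ be a common $\gamma$-collapse of $V$ and
$W$ with $\gamma<\ka$. For good $\gamma'>\gamma$, a $\gamma'$-collapse of
$U$ is also one of $V$, and its hereditarily $(\gamma'+1)$-stable sets lie
in $V$. Thus condition (c) of Lemma \ref{char} defines the same class in $U$
as in $V$. So $M_\alpha$ is ordinal definable in $U$, and $M_\alpha\in W$ by
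Lemma \ref{down}.

Now let $U$ be a $\gamma$-collapse of $V$ with $\gamma\ge\ka,\xi$. Suppose
$x\subseteq M$ is definable in $U$ from members of $M$. Then $x\in V$, and
$x$ has the same definition in every $\gamma$-collapse of $V$. By Lemma
\ref{down}, $x$ lies in every generic $\ka$-ground, so $x\in M$.

We can therefore use Vop\v{e}nka's argument over $M$. Let $r\in U$ be a real
coding $(V_\xi,\in)$. Choose $\alpha$ so that every set of reals of the form
$t^U$ with $t\in M$ has this form with $t\in M_\alpha$. Let $\bbP$ be the
set of terms $t\in M_\alpha$ for which $t^U$ is a nonempty set of reals,
preordered by inclusion of values. Then $\bbP\in M$. If $E\in M$ is dense in
$\bbP$, then $\bigcup_{t\in E}t^U$ contains all reals of $U$, since
otherwise its complement would be the value of a condition. So
$G=\{t\in\bbP\mid r\in t^U\}$ is generic over $M$. The relation ``every real
in $t^U$ has value $k$ at $n$'' is in $M$, so $r\in M[G]$. Hence
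$M\subseteq M(V_\xi)\subseteq M[G]$, and Fact \ref{grig}(2) finishes the
proof.
\end{proof}

\section{The proof}

Let $\ka$ be extendible, and let $M$ be the generic $\ka$-mantle. By Lemma
\ref{ext}, Lemmas \ref{char} and \ref{model} apply. Fix a sufficiently large
$m<\om$, and call $\theta>\ka$ \emph{correct} if
$V_\theta\prec_{\Sigma_m}V$. For correct $\theta$, a
\emph{$\theta$-embedding} is an elementary
$j:V_{\theta+\om}\to V_{j(\theta)+\om}$ with critical point $\ka$ and
$j(\ka)>\theta$. Both $V_\theta$ and $V_{j(\theta)}$ then satisfy $\ZF^*$.

\begin{lemma}\label{move}
Let $j$ be a $\theta$-embedding, and let $Y\in M\cap V_\theta$ be
transitive.
\begin{enumerate}
\item Let $U$ be a $\gamma$-collapse of $V$ with $\gamma<j(\ka)$. In
$U_{j(\theta)}$, the ordinal $j(\ka)$ is a limit of LS cardinals, and for
every infinite $\rho<j(\ka)$ there is a limit $\beta>\rho$ with
$j(Y)\cup\{j(Y)\}\subseteq S_\rho^\beta$.
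\item For every $x\in M\cap V_\theta$, the set $j(x)$ belongs to all generic
$j(\ka)$-grounds.
\item $j[Y]\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemmas \ref{lift} and \ref{char} and Collection, the corresponding
statement about $\ka$ and $Y$ is forced by $\Col(V_\gamma)$ for every good
$\gamma<\ka$. This holds in $V_\theta$, and we apply $j$.

(2) A generic $j(\ka)$-ground has a common $\gamma$-collapse with $V$ for
some $\gamma<j(\ka)$. Apply (1) to $\trcl(\{x\})$ with $\rho=\gamma+1$, and
use Lemma \ref{down}.

(3) Let $U=V[g]$ be a $\gamma$-collapse with $\gamma<\ka$. Choose LS
cardinals $\delta<\nu<\mu$ of $U$ between $\gamma+1$ and $\ka$. Let
$H=j[V_\theta]$. By Lemmas \ref{ext} and \ref{lift}, $H[g]$ is a $\mu$-hull
of $U_{j(\theta)}$ and $H[g]\cap V=H$. Choose $\alpha\in H$ above $\ka$ and
the rank of $j(Y)$. By Lemma \ref{thick}(1), $H[g]\cap U_\alpha$ is
$(\gamma+1)$-stable in $U$. Its intersection with $j(Y)$ is $j[Y]$. By (1),
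$j(Y)$ is hereditarily $(\gamma+1)$-stable in $U$, and hence so is $j[Y]$.
Now use Lemma \ref{char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $W$ be a generic ground, and let $Y\in M$ be transitive. In view of
Lemmas \ref{char} and \ref{model}, we only have to show that $Y\in W$. Fix a
good $\gamma\ge\ka$ and a common $\gamma$-collapse $U=V[g]=W[h]$.

Take a correct $\theta_0>\gamma$ with $Y\in V_{\theta_0}$, and a
$\theta_0$-embedding $i$. Put $Z=i[Y]$. By Lemma \ref{move}, $Z\in M$, and
there are ordinals
\[
\gamma+1<\delta<\nu<\mu<\rho<\beta<i(\theta_0)
\]
such that $\delta,\nu,\mu,\rho$ are LS in $U_{i(\theta_0)}$, $\beta$ is a
limit, and
\begin{equation}\label{deep}
Z\text{ is included in every $\rho$-thick subset of $U_\beta$ in $U$.}
\end{equation}
Let $\eta$ be the least cardinal of $U$ above $\beta$, and let
$\lambda=\eta+\om<i(\theta_0)$. Let $S$ be the set $S_{\gamma+1}^\lambda$ of
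$U$. Lemma \ref{thick}(2), applied in $U_{i(\theta_0)}$, shows that $S$ is
$\mu$-thick in $U_\lambda$.

By Lemma \ref{down}, $S\subseteq O(V,U)$. So we can take a correct
$\theta>i(\theta_0)$ such that $S$ is included in
\[
T=\{t^U\mid t\in V_\theta\text{ is a term}\}.
\]
This set is closed in $U_\theta$ and includes $V_\theta$. Let $j$ be a
$\theta$-embedding, and let $U'$ be a $j(\gamma)$-collapse of $U$. By Fact
\ref{grig}, $U'$ is a $j(\gamma)$-collapse of both $V$ and $W$. Put
$O'=O(W,U')$.

For terms $t_1,\dots,t_k\in V_\theta$ and any formula $\psi$, we have
\[
U_\theta\models\psi(t_1^U,\dots,t_k^U)\iff
U'_{j(\theta)}\models\psi(j(t_1)^{U'},\dots,j(t_k)^{U'}).
\]
Indeed, by homogeneity the left side is equivalent to a forcing statement in
$V_\theta$, and $j$ sends it to the forcing statement in $V_{j(\theta)}$
which is equivalent to the right side. Hence $\hj(t^U)=j(t)^{U'}$ defines in
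$U'$ a partial elementary map from $U_\theta$ to $U'_{j(\theta)}$ with
domain $T$. It agrees with $j$ on $V_\theta$. The members of $\hj[S]$ are
$(j(\gamma)+1)$-stable in $U'$, so $\hj[S]\subseteq O'$ by Lemma \ref{down}.

\begin{claim}\label{pieces}
There is an increasing sequence $\seq{B_n\mid n<\om}\in U$ with union $S$
such that $\hj[B_n]\in O'$ for all $n$.
\end{claim}

\begin{proof}[Proof of the claim]
Choose $\alpha$ so that each member of $\hj[S]$ is $s^{U'}$ for a term
$s\in W_\alpha$. Let $R$ be the set of pairs $\seq{y,s}$ such that $y\in S$,
$s\in W_\alpha$ is a term, and $\hj(y)=s^{U'}$. It is a subset of $U$ which
is definable in $U'$ from members of $U$, namely $S$, $W_\alpha$, $j$ and
the map $t\mapsto t^U$ on the terms in $V_\theta$. By homogeneity,
$R\in U=W[h]$. Let $\dot A\in W$ be a name for $\ran R$, and put
\[
A_n=\{s\in W_\alpha\mid h\restriction n\Vdash\check s\in\dot A\},\qquad
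B_n=\{y\mid\exists s\in A_n\ \seq{y,s}\in R\}.
\]
Each $A_n$ is in $W$, and these sets increase to $\ran R$. So the $B_n$
increase to $S$, and $\hj[B_n]=\{s^{U'}\mid s\in A_n\}$ is definable in $U'$
from $A_n$.
\end{proof}

The next claim replaces the use of stationary sets in \cite{Uext}. Its proof
was suggested by Schlutzenberg's theorem \cite{Sch} that there is no
elementary embedding of $V[G]$ into an inner model of $V$ when $G$ adds a
set of ordinals.

\begin{claim}\label{ordinals}
$j[\beta]\in O'$.
\end{claim}

\begin{proof}[Proof of the claim]
Take $f\in S$ with domain $U_\mu$ and
$\seq{B_n\cap\eta\mid n<\om}\in\ran f$. In $U$, partition $\eta$ into the
fibers of the map
\[
\zeta\mapsto\{\seq{a,n}\in U_\mu\times\om\mid
f(a)\text{ is an $\om$-sequence and }\zeta\in f(a)(n)\}.
\]
Order the fibers by their least elements. As $U_{\mu+1}$ does not map onto
$\rho$, this order has type $<\rho$. If every fiber had order type $<\beta$,
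then $\eta$ would inject into $\beta\times\beta$, contrary to the choice of
$\eta$. So some fiber $X$ has order type at least $\beta$.

The set $X$ is definable from $f$, $\eta$ and $\min X$. Thus $X\in S$ and
$\hj(X)\in O'$. Choose $n$ with $\min X\in B_n$. By the choice of $f$ we
have $X\subseteq B_n$, and so $j[X]=\hj(X)\cap\hj[B_n]\in O'$. By
elementarity,
\[
j[\ot(X)]=\{\ot(\hj(X)\cap\zeta)\mid\zeta\in j[X]\}\in O'.
\]
The intersection of this set with $j(\beta)$ is $j[\beta]$.
\end{proof}

Let $O_n$ be the set of all $y\in U_\beta$ which are definable in
$U_\lambda$ from members of $\beta\cup B_n$. The sequence of these sets is
in $U$, and each $O_n$ is closed in $U_\beta$ and included in $T$. By the
elementarity of $\hj$, the set $\hj[O_n]$ consists exactly of the
$y\in U'_{j(\beta)}$ which are definable in $U'_{j(\lambda)}$ from members
of $j[\beta]\cup\hj[B_n]$. So Claims \ref{pieces} and \ref{ordinals} give
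\begin{equation}\label{image}
\hj[O_n]\in O'\quad\text{for all }n.
\end{equation}

\begin{claim}
Some $O_n$ is $\rho$-thick in $U_\beta$.
\end{claim}

\begin{proof}[Proof of the claim]
Work in $U_{i(\theta_0)}$. Let $C_n$ be the set of $x\in U_\beta$ which are
not in the range of any function in $O_n$ with domain $U_\rho$. Suppose that
every $C_n$ is nonempty. Since $\rho$ is LS, there is
$J\prec U_{\beta+\om}$ which contains $\seq{C_n\mid n<\om}$ and has its
collapse in $U_\rho$. Then $J$ meets every $C_n$, and there is a surjection
$u:U_\rho\to J\cap U_\beta$. As $u\in U_\lambda$, some $f\in S$ with domain
$U_\mu$ has $u$ in its range.

Choose $n$ with $f\in B_n$, then $x\in J\cap C_n$, and then $\alpha<\beta$
with $x\in U_\alpha$. Define $f'$ on $U_\rho$ by $f'(\seq{a,b})=f(a)(b)$
whenever the right side is defined and lies in $U_\alpha$. Let $f'$ be
$\emptyset$ elsewhere. Then $f'\in U_\beta$ is definable in $U_\lambda$ from
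$f,\alpha,\rho$, so $f'\in O_n$. But $x\in\ran f'$, contrary to $x\in C_n$.
\end{proof}

Fix such an $n$. By \eqref{deep}, $Z\subseteq O_n$, and therefore
\[
j[Z]=j(Z)\cap\hj[O_n].
\]
Since $Z\in M$ and $W$ is a generic $j(\ka)$-ground, Lemma \ref{move}(2)
gives $j(Z)\in W$. By \eqref{image}, $j[Z]$ is a subset of $W$ which lies in
$O'$. So $j[Z]\in W$ by Lemma \ref{down}. Finally, $j\circ i$ is an
$\in$-isomorphism of $Y$ onto $j[Z]$. Thus $Y$ is the transitive collapse of
$j[Z]$, and $Y\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)--(4)]
Let $\delta<\nu<\mu$ be LS cardinals above $\ka$, and let $U$ be a
$\ka$-collapse of $V$. Let $S$ now be the class of $(\ka+1)$-stable sets of
$U$, and let $K$ be the class of hereditarily $(\ka+1)$-stable ones. By
Lemmas \ref{lift} and \ref{thick}, $S$ is $\mu$-thick in $U$.

(2) By Lemma \ref{down}, $K\subseteq V$, and by homogeneity $K$ does not
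depend on the choice of $U$. Each generic $\ka$-ground has a common
$\ka$-collapse with $V$, so $K\subseteq M$ by Lemma \ref{down} again. Lemma
\ref{up} gives a generic ground $W$ with $W\cap U\subseteq S$. Since
$W\cap V$ is transitive, part (1) yields
\[
M\subseteq W\cap V\subseteq K\subseteq M.
\]

(3) We first show:
\begin{equation}\label{bound}
\text{for each $\xi$ there is $\xi'$ such that all subsets of $M(V_\xi)$
are in $M(V_{\xi'})$.}
\end{equation}
We may assume that $\xi\ge\mu$ is a limit. Every nonempty set in $M(V_\xi)$
is there the image of $Y\times V_\xi$ for some $Y\in M$. So it suffices to
treat sets $x\subseteq Y\times V_\xi$ with $x\in V$ and $Y\in M$.

By Collection in $U$, there is a limit $\zeta\ge\xi$ with the following
property. If a subset of $U_{\xi+1}$ is the range of an injection in $S$
with domain in $M$, then it is the range of such an injection with domain
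in $M_\zeta$.

Given $x$, take $f\in S$ with domain $U_\mu$ and $x\in\ran f$. Define
$c:Y\to U_{\xi+1}$ by
\[
c(y)=\{\seq{a,v}\in U_\mu\times U_\xi\mid\seq{y,v}\in f(a)\}.
\]
As $M=K\subseteq S$, we have $c\in S$. The set of fibers of $c$ is
hereditarily in $S$, so it is in $M$, and $c$ induces an injection on it.
Hence there is a bijection $b:Q\to\ran c$ in $S$ with $Q\in M_\zeta$. The
function $d=b^{-1}\circ c$ is in $S$ and is a subset of $M$, so $d\in M$. If
$d(y)=d(y')$, then the sections of $x$ at $y$ and $y'$ agree. Thus, with
$z=\{\seq{d(y),v}\mid\seq{y,v}\in x\}\in V_{\zeta+1}$, we have
\[
x=\{\seq{y,v}\in Y\times V_\xi\mid\seq{d(y),v}\in z\}\in M(V_{\zeta+1}).
\]
This proves \eqref{bound}. Now (3) follows by induction on $\alpha$: use
\eqref{bound} at successors, and at limits take the supremum of the least
earlier bounds.

(4) We argue as Karagila and Schilhan \cite{KS} do for intermediate models
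of a generic extension. Suppose that $\alpha$ is as in (4). Take $\xi$ as in
(3) and $\xi'$ as in \eqref{bound}. For every $x$, the structure
$(\trcl(\{x\}),\in)$ has a copy on a subset of some
$\p^\alpha(Y)\in M(V_\xi)$. This copy is in $M(V_{\xi'})$, and hence so is
$x$. Thus $V=M(V_{\xi'})$, and $M$ is a symmetric ground by Lemma
\ref{model}. It is the smallest one by (1).

Conversely, if $M$ is a symmetric ground, then $V=M(V_\xi)$ for some limit
$\xi$ by Fact \ref{grig}(2). Each nonempty set is then the image of
$Y\times V_\xi$ for some transitive $Y\in M$. Taking fibers, it injects into
$\p(Y\times V_\xi)\subseteq\p^{\xi+3}(Y)$.
\end{proof}

\begin{remark}\label{zfc}
To recover Fact \ref{usuba}, assume $\AC$. Let $W$ be a generic
$\ka$-ground, with $V[G]=W[H]$. Take $H'$ generic over $W[H]$ for the same
poset as $H$, below a condition forcing $\AC$ over $W$. Then $V$, $W[H]$ and
$W[H']$ are $\ka$-grounds of $W[H][H']$, where $\ka$ is inaccessible. For
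strong limit $\ka$, the $\ka$-grounds are downward directed
\cite[Section 2]{Uext}. So $V\cap W[H]\cap W[H']=V\cap W$ includes a
$\ka$-ground of $W[H][H']$, which is also a $\ka$-ground of $V$. Hence $M$
is the $\ka$-mantle. By Theorem \ref{main}(4) with $\alpha=0$, it is the
smallest symmetric ground. Under $\AC$ every symmetric ground includes a
ground satisfying $\AC$ \cite{Usym}, so $M$ is the smallest ground.
\end{remark}

Without $\AC$, the word ``symmetric'' cannot be deleted.

\begin{example}\label{cohen}
Let $N$ be a model of $\ZFC$ with a proper class of extendible cardinals.
Passing to its mantle, we may assume that $N$ is its own mantle. Then $N$ is
included in all of its generic grounds, by Theorem \ref{main} and Remark
\ref{zfc}. Let $V=N(A)\subseteq N[G]$ be the basic Cohen model over $N$,
where $A$ is the set of added Cohen reals \cite[Chapter 5]{JAC}. A
$\theta$-embedding $j$ of $N$ lifts to $V_\theta$ by
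$\tau^G\mapsto j(\tau)^G$. The lift has a hereditarily symmetric name, since
$j$ commutes with the automorphisms of the forcing. So $V$ has a proper
class of extendible cardinals.

For finite $F\subseteq A$, the model $N(A\setminus F)$ is a ground of $V$.
Every set of ordinals in $V$ lies in $N[F]$ for some finite $F$, and
$N[F]\cap N(A\setminus F)=N$ by mutual genericity. So a smallest ground of
$V$ would have the same sets of ordinals as $N$. By the theorem of
Vop\v{e}nka and Balcar \cite[Theorem 13.28]{Jech}, it would equal $N$. This
is impossible, because $\AC$ fails in $V$.
\end{example}

Theorem \ref{main}(1) needs nothing beyond $\ZF$ and one extendible
cardinal. We have not removed the extra hypotheses from the other parts, and
we leave two questions.

\begin{question}
Do (2) and (3) of Theorem \ref{main} hold without the assumption on LS
cardinals above $\ka$?
\end{question}

They would if an extendible cardinal implied a proper class of LS cardinals,
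a possibility raised in \cite{ULS}.

\begin{question}
Does $\ZF$ with two extendible cardinals prove that there is a smallest
symmetric ground?
\end{question}

\end{document}
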